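\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,fullpage,parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\z}{\boldsymbol{z}}
\newcommand{\bo}{\boldsymbol{o}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\hG}{\widehat{\mathscr{G}}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\N}{\mathscr{N}}

\title{A short proof of the diameter tail in subcritical soft Boolean models}
\author{Claude}
\date{Autonomous unpublished manuscript}

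\begin{document}
\maketitle

\begin{abstract}
\noindent
In the soft Boolean model, Poisson points carry heavy-tailed radii and may also connect beyond these radii through independent long-range edges. Jahnel, L\"uchtrath and Ortgiese found the tail exponent of the Euclidean diameter of a typical cluster at low edge intensity. We give a short, self-contained proof of their theorem that treats all parameter regimes at once. It rests on one estimate for paths with prescribed vertex weights, obtained by repeatedly deleting the lightest vertex. No skeleton decomposition, tree counting or correlation inequality is needed. The proof covers a larger range of intensities and gives the tail up to constant factors, which closes the logarithmic gaps in the earlier bounds.

\smallskip
\noindent\textbf{AMS-MSC 2020}: 60K35, 05C80
\end{abstract}

\section{Introduction}

A cluster in a sparse spatial random graph can reach far for two reasons: it may contain a vertex of very large degree, or it may contain an exceptionally long edge. The \emph{soft Boolean model} of Gracar, Grauer and M\"orters~\cite{GGM} allows both. An exponent $\gamma$ governs the vertex radii, an exponent $\delta$ governs the long edges, and an intensity $\beta$ governs the overall edge density. This article concerns the Euclidean diameter of a typical cluster when $\beta$ is small.

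Each effect is classical on its own. In the Boolean model, which goes back to Gilbert~\cite{Gilbert} and, with random radii, to Hall~\cite{Hall}, Gou\'er\'e~\cite{Gouere} used renormalisation to relate the moments of the diameter at low intensity to those of the radii. In the random connection model~\cite{Penrose,MR} there are no radii, and at low intensity the cluster can be compared with a subcritical branching process. Neither method covers the combined model. The degrees may have infinite variance, in which case the expected number of paths of length two is infinite. Long edges may also cross large annuli at every intensity, which prevents renormalisation~\cite{JJL}.

Gracar, L\"uchtrath and M\"orters~\cite{GLM} showed that there is nevertheless a subcritical phase if $1/\delta<1/\gamma-1$, and that there is none under the reverse strict inequality. They split a path into a \emph{skeleton} of strong vertices and the weaker stretches between them. The stretches are encoded by binary trees and separated by a BK inequality. This remains the standard method; see Gracar and M\"onch~\cite{GM} for a recent use. Jahnel, L\"uchtrath and Ortgiese~\cite{JLO} built on it to determine the tail exponent of the diameter. Their upper bound treats three parameter regimes separately and evaluates iterated integrals over skeletons, distinguishing cases by the positions of the strongest vertex and of a long edge.

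We reprove the theorem of~\cite{JLO} by changing the order of integration. We fix all weights along a path and first integrate over the locations, from the lightest vertex upwards. The resulting bound is an explicit product that does not depend on how the interior weights are arranged. There is then nothing to enumerate, and averaging over the weights takes one line. Section~\ref{sec:strategy} says which ingredients come from~\cite{GLM,JLO}.

Section~\ref{sec:setting} describes the model, states the results and outlines the argument. Section~\ref{sec:proofs} contains the proofs, which use only basic properties of Poisson processes.

\section{Setting and main results}\label{sec:setting}

\subsection{Description of the model}

Fix $d\ge1$, $\delta>1$, $\gamma\in(0,1)$ and $\beta>0$. The vertices are the points of a unit-intensity Poisson process on $\R^d$, together with an extra vertex at the origin. Every vertex $x$ has a radius $R_x$ and every unordered pair of vertices has a multiplier $T_{x,y}$. These variables are independent, with $\P(R_x>t)=t^{-d/\gamma}$ and $\P(T_{x,y}>t)=t^{-d\delta}$ for $t\ge1$. The graph $\G$ has an edge between $x$ and $y$ when
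\begin{equation}\label{eq:rule}
|x-y|\le\beta^{1/d}\,T_{x,y}\,(R_x\vee R_y).
\end{equation}
Let $\N$ be the number of vertices in the cluster of the origin, and let $\D$ be the supremum of $|x|$ over this cluster. As in~\cite{Gouere,JLO}, we call $\D$ the \emph{Euclidean diameter}.

We write $\omega_d$ for the volume of the unit ball. The notation $f(m)\asymp g(m)$ means that $f/g$ is bounded away from $0$ and $\infty$ on $m\ge1$. Constants may depend on the model, including $\beta$, but never on $m$.

\subsection{Results on the Euclidean diameter}

\begin{theorem}[Euclidean diameter]\label{thm:main}
Let $d\ge1$, $\delta>1$ and $1/\delta<1/\gamma-1$, and suppose that
\[
0<\beta<\beta_*:=\frac1{2^{d\delta+1}}\cdot\frac{\delta-1}{\omega_d\delta}\Big(1-\gamma\frac{\delta+1}{\delta}\Big).
\]
Then
\[
\P(\D^d>m)\asymp
\begin{cases}
m^{1-\delta}, & \text{if }\delta<1/\gamma-1,\\
m^{1-\delta}\log(\mathrm{e}m), & \text{if }\delta=1/\gamma-1,\\
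m^{-\frac{\delta-1}{\delta}(\frac1\gamma-1)}, & \text{if }\delta>1/\gamma-1.
\end{cases}
\]
In particular,
\[
\lim_{r\to\infty}\frac{\log\P(\D>r)}{\log r}=-d(\delta-1)\min\Big\{1,\frac1\delta\Big(\frac1\gamma-1\Big)\Big\}.
\]
If $1/\gamma>2$, the same conclusions also hold for all $0<\beta<\frac{\delta-1}{\omega_d\delta}(1-2\gamma)$.
\end{theorem}

\begin{remark}
The limit is Theorem~2.1 of~\cite{JLO}, and the three estimates contain its quantitative form, Theorem~2.6 there. Both of our intensity ranges are larger than the corresponding ranges in~\cite[Remark~2.2]{JLO}; the first has $2^{d\delta+1}$ in place of $2^{d\delta+3}+1$. In the second regime the logarithm was previously known only as an upper bound. In the third regime the upper bound of~\cite[Theorem~2.6]{JLO} has an extra factor $(\log m)^{1\vee d(\delta-1)}$, which was removed there only for $1/\gamma>2$. Theorem~\ref{thm:main} removes it in general and so confirms~\cite[Conjecture~2.9]{JLO} for $\beta<\beta_*$.
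\end{remark}

\subsection{Results on the number of points}

A separate result, \cite[Theorem~2.3]{JLO}, gives $\P(\N>m)\asymp m^{1-1/\gamma}$ for small $\beta$ when $1/\gamma>2$. We do not revisit that case. The case $1/\gamma<2$ is part of~\cite[Conjecture~2.11]{JLO}, and at low intensity it is a by-product of our path estimate.

\begin{theorem}[Number of points]\label{thm:points}
If $1/\delta<1/\gamma-1<1$ and $0<\beta<\beta_*$, then $\P(\N>m)\asymp m^{1-1/\gamma}$.
\end{theorem}

\subsection{Formal construction}

Call $R_x^d$ the \emph{weight} of $x$. The proof works for any weight distribution $\mu$ on $[1,\infty)$, and $W$ denotes a random variable with law $\mu$. Let $\X$ be a Poisson process on $\R^d\times[1,\infty)$ with intensity $\d x\,\mu(\d w)$, and add a vertex $\bo=(0,W_0)$ with an independent weight $W_0$ of law $\mu$. Give each pair of vertices an independent uniform mark on $(0,1)$. Two vertices $\x=(x,u)$ and $\y=(y,v)$ are adjacent in $\G$ if their mark is at most
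\[
p(\x,\y):=1\wedge\Big(\frac{\beta\,(u\vee v)}{|x-y|^d}\Big)^{\delta}.
\]
Taking $\P(W>w)=w^{-1/\gamma}$ and the marks $T_{x,y}^{-d\delta}$ gives back~\eqref{eq:rule}. We fix the notation
\[
\sigma:=\frac1\delta,\qquad I:=\frac{\omega_d\delta}{\delta-1},\qquad A:=2^{d\delta+1}I,\qquad \Lambda:=\E W^{1+\sigma},\qquad q:=A\beta\Lambda .
\]

\paragraph{Tail bounds for general weights.}
The three regimes of Theorem~\ref{thm:main} are instances of one formula.

\begin{theorem}\label{thm:general}
Suppose that $q<1$, or that $I\beta\,\E W^2<1$. Then
\[
\P(\D^d>m)\asymp\Phi(m):=\E\big[W\,(1\wedge W^\delta m^{1-\delta})\big].
\]
\end{theorem}

The factor $W$ is the order of the volume in which a vertex of weight $W$ is adjacent to the origin. The second factor is the order of the probability that this vertex has a neighbour at distance $m^{1/d}$. With $s:=m^{(\delta-1)/\delta}$ we have
\begin{equation}\label{eq:Phi}
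\Phi(m)=\E[W;\,W>s]+m^{1-\delta}\,\E[W^{1+\delta};\,W\le s].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Theorem~\ref{thm:general}]
For Pareto weights, $\E W^t=1/(1-\gamma t)$ when $\gamma t<1$. So $q<1$ is the condition $\beta<\beta_*$, and $I\beta\,\E W^2<1$ is the condition in the last sentence of the theorem. With $a=1/\gamma$, formula~\eqref{eq:Phi} reads
\[
\Phi(m)=\frac{a}{a-1}\,s^{1-a}+a\,s^{-\delta}\int_1^s w^{\delta-a}\,\d w .
\]
This is of order $s^{-\delta}$, $s^{-\delta}\log(\mathrm{e}s)$ or $s^{1-a}$ according to whether $\delta<a-1$, $\delta=a-1$ or $\delta>a-1$. The limit follows by setting $m=r^d$.
\end{proof}

\subsection{Strategy of proof}\label{sec:strategy}

The lower bound uses two edges, as in~\cite{JLO}. The upper bound is a first-moment argument in three steps.

\begin{description}
\item[Step (A)] We enlarge the graph and consider only shortest paths in it. On such a path, vertices that are not consecutive are far apart.
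\item[Step (B)] We fix the weights along a path and integrate over the locations, always removing the lightest remaining vertex.
\item[Step (C)] We follow a path that leaves the ball of radius $r=m^{1/d}$, and stop as soon as it meets a weight above $s$ or its $n$th edge is longer than $r/(2n^2)$. The two possibilities give the two terms of~\eqref{eq:Phi}.
\end{description}

Several ingredients are borrowed. Separating non-consecutive vertices by means of sure short edges, and removing weak interior vertices one at a time, are ideas from~\cite{GLM}. The enlarged graph is the two-connection model of~\cite[Lemma~3.4]{JLO}. Our Lemma~\ref{lem:two} is a fixed-weight version of the computation there, which goes back to~\cite[Lemma~2.2]{GLM}. Truncating the weights at $s$ and finding a long edge by the pigeonhole principle are also from~\cite{JLO}.

The new point is Lemma~\ref{lem:path}. It handles the whole path, endpoints included, in one induction, and replaces the skeletons, the trees, the BK inequality and the iterated integrals. The logarithmic loss disappears because the length threshold in Step~(C) depends on the position of the edge in the path.

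\subsection{Further discussion}

Since $\Phi(m)\to0$, Theorem~\ref{thm:general} shows that the cluster of the origin is almost surely bounded, hence finite. The existence of a subcritical phase is thus a consequence of the proof and not an input. As in~\cite{JLO}, the upper bound needs $\beta$ to be small. We do not know whether it holds throughout the subcritical phase, as conjectured there.

\section{Proofs}\label{sec:proofs}

By polar coordinates, for $t,\ell>0$,
\begin{equation}\label{eq:polar}
\int_{\R^d}1\wedge\Big(\frac{t}{|x|^d}\Big)^{\delta}\d x=I\,t,
\qquad
\int_{|x|^d>\ell}|x|^{-d\delta}\,\d x=\frac{\omega_d}{\delta-1}\,\ell^{1-\delta}.
\end{equation}

\subsection{Proof of the lower bound in Theorem~\ref{thm:general}}

\begin{prop}\label{prop:lower}
If $\E W<\infty$, then for every $\beta>0$ there is $c>0$ such that $\P(\D^d>m)\ge c\,\Phi(m)$ for all $m\ge1$.
\end{prop}

\begin{proof}
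Every vertex in $S:=\{(x,w):|x|^d\le\beta w\}$ is adjacent to $\bo$, and $S$ has finite intensity $\lambda:=\beta\omega_d\E W$. For $\x\in S$, write $\P^{\x}$ for the conditional law given $\X\cap S=\{\x\}$. Under this law $\X\setminus S$ is still a Poisson process with its original intensity. If an event $E$ satisfies $\P^{(x,w)}(E)\ge h(w)$ for all $(x,w)\in S$, then
\begin{equation}\label{eq:sizebias}
\P(E)\ge\mathrm{e}^{-\lambda}\int_S h(w)\,\d x\,\mu(\d w)=\mathrm{e}^{-\lambda}\beta\omega_d\,\E[W h(W)].
\end{equation}

Choose $m_0\ge1$ with $\P(\beta W<m_0)\ge1/2$. Let $m\ge m_0$ and $\x=(x,w)\in S$. If $|x|^d>m$, then $\P^{\x}(\D^d>m)=1$. Otherwise consider the points $(y,v)$ with $m<|y|^d\le2m$ and $\beta v<m$. This region is disjoint from $S$, has intensity at least $\omega_dm/2$, and satisfies $|x-y|^d\le2^{d+1}m$. The number of neighbours of $\x$ in it is therefore Poisson with mean at least
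\[
\frac{\omega_dm}{2}\Big(1\wedge\Big(\frac{\beta w}{2^{d+1}m}\Big)^{\delta}\Big)\ge c_1\,(1\wedge w^\delta m^{1-\delta})
\]
for a constant $c_1\in(0,1]$. Any such neighbour gives $\D^d>m$. As $1-\mathrm{e}^{-t}\ge t/2$ on $[0,1]$, we may take $h(w)=\frac{c_1}2(1\wedge w^\delta m^{1-\delta})$ in~\eqref{eq:sizebias}. This proves the claim for $m\ge m_0$. For $m<m_0$, use $\P(\D^d>m)\ge\P(\D^d>m_0)>0$ and $\Phi(m)\le\E W$.
\end{proof}

\subsection{Proof of the upper bound in Theorem~\ref{thm:general}}

\subsubsection{Spread paths}

For $\x=(x,u)$ and $\y=(y,v)$ put
\[
\kappa(u,v):=(u\vee v)(u\wedge v)^{1/\delta},
\qquad
\varphi(\x,\y):=1\wedge\Big(\frac{\beta\,\kappa(u,v)}{|x-y|^d}\Big)^{\delta},
\]
and note that
\begin{equation}\label{eq:kappa}
\kappa(u,v)^\delta=uv\,(u\vee v)^{\delta-1}.
\end{equation}
Build $\hG$ from the same vertices and marks as $\G$, with $\varphi$ in place of $p$. Since weights are at least $1$, we have $\varphi\ge p$, so $\hG$ contains $\G$.

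Call a sequence $(\x_0,\dots,\x_n)$ \emph{spread} if $\varphi(\x_i,\x_j)<1$ whenever $|i-j|\ge2$. This is a condition on locations and weights only, and it is preserved when any entry is deleted. A \emph{spread path} is a self-avoiding path in $\hG$ that starts at $\x_0=\bo$ and is spread. Pairs with $\varphi=1$ are always adjacent in $\hG$, so shortest paths in $\hG$ are spread. Hence \emph{every vertex in the cluster of $\bo$ is the endpoint of a spread path}.

Write $\x_i=(x_i,w_i)$ with $x_0=0$, and define
\begin{equation}\label{eq:J}
J_n(w_0,\dots,w_n):=\int_{(\R^d)^n}\mathbf 1\{(\x_0,\dots,\x_n)\text{ is spread}\}\prod_{i=1}^n\varphi(\x_{i-1},\x_i)\,\d x_1\cdots\d x_n,
\end{equation}
with $J_0:=1$. The Mecke formula~\cite[Theorem~4.4]{LP} states that the expected sum of a nonnegative function over $n$-tuples of distinct Poisson points is its integral against the $n$-fold product of the intensity. Edges are independent given the vertices. So the expected number of spread paths of length $n$ is $\E J_n(W_0,\dots,W_n)$, with independent weights $W_i$ of law $\mu$. Restrictions on the weights or locations of the path are imposed by inserting their indicators.

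\subsubsection{Deleting the lightest vertex}

\begin{lemma}\label{lem:two}
Let $\x=(x,u)$ and $\y=(y,v)$ satisfy $\varphi(\x,\y)<1$, and let $1\le w\le u\wedge v$. Then, with $\z=(z,w)$,
\[
\int_{\R^d}\varphi(\x,\z)\varphi(\z,\y)\,\d z\le A\beta\,w^{1+\sigma}\,\varphi(\x,\y).
\]
\end{lemma}

\begin{proof}
If $|z-x|\ge|x-y|/2$, then $\varphi(\x,\z)\le2^{d\delta}\beta^\delta u^\delta w\,|x-y|^{-d\delta}$. By~\eqref{eq:polar}, $\int\varphi(\z,\y)\,\d z=I\beta vw^\sigma$. These $z$ therefore contribute at most
\[
2^{d\delta}I\beta\,w^{1+\sigma}\,\frac{\beta^\delta u^\delta v}{|x-y|^{d\delta}}\le\frac A2\,\beta\,w^{1+\sigma}\varphi(\x,\y),
\]
where we used $u^\delta v\le\kappa(u,v)^\delta$ and $\varphi(\x,\y)<1$. All other $z$ satisfy $|z-y|\ge|x-y|/2$, and by symmetry their contribution has the same bound.
\end{proof}

\begin{lemma}[Path estimate]\label{lem:path}
For all $n\ge0$ and $w_0,\dots,w_n\ge1$, with $M:=\max_iw_i$,
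\begin{equation}\label{eq:path}
J_n(w_0,\dots,w_n)\le(A\beta)^n\,\frac{M^{1-\sigma}}{w_0w_n}\,\prod_{i=0}^nw_i^{1+\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=0$ both sides equal $1$. Let $n\ge1$ and choose $j$ with $w_j$ minimal. Deleting $w_j$ does not change $M$, and deleting $\x_j$ from a spread sequence leaves a spread sequence.

Suppose that $0<j<n$. A spread sequence has $\varphi(\x_{j-1},\x_{j+1})<1$. Keep this condition, drop the conditions that involve $\x_j$, and integrate over $x_j$ with Lemma~\ref{lem:two}. This gives
\[
J_n(w_0,\dots,w_n)\le A\beta\,w_j^{1+\sigma}\,J_{n-1}(w_0,\dots,w_{j-1},w_{j+1},\dots,w_n),
\]
and the induction hypothesis yields~\eqref{eq:path}.

Suppose that $j=n$. Drop the conditions that involve $\x_n$ and integrate over $x_n$ with~\eqref{eq:polar}. This gives
\[
J_n(w_0,\dots,w_n)\le I\beta\,w_{n-1}w_n^\sigma\,J_{n-1}(w_0,\dots,w_{n-1}).
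\]
The factor $w_{n-1}$ cancels the factor $1/w_{n-1}$ in the induction hypothesis. Since $w_n^\sigma=w_n^{1+\sigma}/w_n$ and $I\le A$, we again obtain~\eqref{eq:path}.

Finally, the integrand in~\eqref{eq:J} depends on the locations only through their increments, so $J_n(w_0,\dots,w_n)=J_n(w_n,\dots,w_0)$. The right-hand side of~\eqref{eq:path} has the same symmetry, which reduces $j=0$ to $j=n$.
\end{proof}

To average over the weights, note that $M=\max_{i\le n}W_i$ equals one of the $n+1$ independent variables $W_i$. Thus, for all $s,t\ge1$,
\begin{equation}\label{eq:max}
\E\Big[M^{t-1-\sigma}\prod_{i=0}^nW_i^{1+\sigma};\,M\le s\Big]\le(n+1)\,\Lambda^n\,\E[W^t;\,W\le s].
\end{equation}

\subsubsection{Stopping at a heavy vertex or a long edge}

\begin{prop}\label{prop:upper}
If $q<1$, there is $C<\infty$ such that $\P(\D^d>m)\le C\,\Phi(m)$ for all $m\ge1$.
\end{prop}

\begin{proof}
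Let $r=m^{1/d}$ and $s=m^{(\delta-1)/\delta}$. Call the $n$th edge of a path \emph{long} if $|x_n-x_{n-1}|>r/(2n^2)$. If $\D>r$, some spread path ends at distance more than $r$ from the origin. Since $\sum_n1/(2n^2)<1$, this path has a long edge. Stop it at the first $n\ge0$ for which $w_n>s$ or the $n$th edge is long. The result is a spread path of one of two types:
\begin{enumerate}[(a)]
\item $n\ge0$ and $w_0,\dots,w_{n-1}\le s<w_n$;
\item $n\ge1$, all of $w_0,\dots,w_n$ are at most $s$, and the last edge is long.
\end{enumerate}
We bound the expected number of paths of each type. In~\eqref{eq:path} we discard the factor $1/w_0\le1$.

\emph{Type (a).} Here $M=w_n$, so $J_n\le(A\beta)^n\,w_n\prod_{i<n}w_i^{1+\sigma}$. The expected number of these paths is at most
\begin{equation}\label{eq:a}
\sum_{n\ge0}q^n\,\E[W;\,W>s]=\frac{\E[W;\,W>s]}{1-q}.
\end{equation}

\emph{Type (b).} Fix $n$ and the weights, and let $M=\max_{i\le n}w_i$. Drop the spread conditions that involve $\x_n$. By~\eqref{eq:polar} and~\eqref{eq:kappa}, the integral of $\varphi(\x_{n-1},\x_n)$ over those $x_n$ for which the last edge is long is at most
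\[
b_n\,m^{1-\delta}\,w_{n-1}w_nM^{\delta-1},\qquad\text{where }b_n:=\frac{\omega_d\beta^\delta}{\delta-1}(2n^2)^{d(\delta-1)}.
\]
The integral over the remaining locations is
\[
J_{n-1}(w_0,\dots,w_{n-1})\le(A\beta)^{n-1}\,\frac{M^{1-\sigma}}{w_{n-1}}\prod_{i<n}w_i^{1+\sigma}.
\]
Since $w_n\le w_n^{1+\sigma}$, the product of these two bounds is at most
\[
b_n\,m^{1-\delta}(A\beta)^{n-1}\,M^{\delta-\sigma}\prod_{i=0}^nw_i^{1+\sigma}.
\]
Apply~\eqref{eq:max} with $t=1+\delta$ and sum over $n$. The expected number of paths of type (b) is at most
\begin{equation}\label{eq:b}
m^{1-\delta}\,\E[W^{1+\delta};\,W\le s]\cdot\Lambda\sum_{n\ge1}(n+1)\,b_n\,q^{n-1}.
\end{equation}
The series converges because $q<1$ and $b_n$ grows polynomially. By~\eqref{eq:Phi}, the sum of~\eqref{eq:a} and~\eqref{eq:b} is at most $C\,\Phi(m)$.
\end{proof}

\subsubsection{The finite-variance condition}

Propositions~\ref{prop:lower} and~\ref{prop:upper} prove Theorem~\ref{thm:general} when $q<1$. Now suppose that $I\beta\,\E W^2<1$. Count all self-avoiding paths from $\bo$ in $\G$ instead of spread paths in $\hG$. By~\eqref{eq:polar}, the integral that replaces $J_n$ equals
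\[
(I\beta)^n\prod_{i=1}^n(w_{i-1}\vee w_i)\le(I\beta)^n\prod_{i=1}^nw_{i-1}w_i=\frac{(I\beta)^n}{w_0w_n}\prod_{i=0}^nw_i^2 .
\]
This is~\eqref{eq:path} with $\sigma=1$ and $A=I$. The bound on the last edge remains valid because $p\le\varphi$. So the proof of Proposition~\ref{prop:upper} applies unchanged with $\sigma=1$, $A=I$, $\Lambda=\E W^2$ and $q=I\beta\,\E W^2$. This completes the proof of Theorem~\ref{thm:general}, and hence of Theorem~\ref{thm:main}. \qed

\subsection{The number of points in the cluster}

\begin{proof}[Proof of Theorem~\ref{thm:points}]
The estimate~\eqref{eq:a} holds for every threshold $s\ge1$, and we use it with $s=m$. Outside an event of probability at most $\E[W;W>m]/(1-q)$, no spread path contains a weight above $m$. In that case $\N$ is at most the number of spread paths with all weights at most $m$. By~\eqref{eq:path} and~\eqref{eq:max} with $t=2$, this number has expectation at most $\sum_{n\ge0}(n+1)q^n\,\E[W^2;W\le m]$. Markov's inequality gives
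\[
\P(\N>m)\le\frac{\E[W;\,W>m]}{1-q}+\frac{\E[W^2;\,W\le m]}{m(1-q)^2}.
\]
Both terms are $O(m^{1-1/\gamma})$ because $1<1/\gamma<2$.

For the lower bound, which is also in~\cite{JLO}, take $S$ and $\lambda$ from the proof of Proposition~\ref{prop:lower} and let $K=(8+\lambda)/(\beta\omega_d)$. Let $\x=(x,w)\in S$ with $w\ge Km$. All vertices within distance $(\beta w)^{1/d}$ of $x$ are adjacent to $\x$. Under $\P^{\x}$, the number of such vertices in $\X\setminus S$ is Poisson with mean at least $\beta\omega_dw-\lambda\ge8m$. By Chebyshev's inequality it exceeds $m$ with probability at least $1/2$. Now~\eqref{eq:sizebias} gives
\[
\P(\N>m)\ge\tfrac12\mathrm{e}^{-\lambda}\beta\omega_d\,\E[W;\,W\ge Km]\asymp m^{1-1/\gamma}.\qedhere
\]
\end{proof}

\end{document}
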